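\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Linf}{{\rm L}^\infty}
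\newcommand{\Ltwo}{{\rm L}^2}
\newcommand{\SN}{S_N^+}

\title{Factoriality and simplicity of free wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact quantum group and $N\geq 2$. We show that the von Neumann algebra of the free wreath product $G\wr_*\SN$ is a factor exactly when $N\geq5$, or when $N\in\{3,4\}$ and $G$ is non-trivial. The same condition characterizes simplicity of the reduced C*-algebra. These factors are full, prime and have no Cartan subalgebra, and we compute their Connes invariants. The C*-algebras either have stable rank one and strict comparison or are purely infinite. The result covers $S_5^+$, $S_6^+$ and $S_7^+$, and we settle all six cases left open by Brannan for quantum automorphism groups of finite dimensional C*-algebras. As an application, we complete the classification of the reduced C*-algebras of quantum reflection groups.
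\end{abstract}

\maketitle

\section{Introduction}

\noindent Wang \cite{Wan98} associated to a finite dimensional C*-algebra $B$, equipped with its canonical trace, a quantum automorphism group $\Aut^+(B)$. For $B=\C^N$ it is the quantum permutation group $\SN$. Its representations were classified by Banica \cite{Ba99}, who showed that it is not co-amenable when $\dim B\geq5$. In this range one expects its von Neumann algebra to be a full factor and its reduced C*-algebra to be simple with a unique trace. Brannan \cite{Br13} proved this conjecture for $\dim B\geq 8$, leaving six cases open.

\vspace{0.2cm}

\noindent The same questions arise for Bichon's free wreath product $G\wr_*\SN$ of a compact quantum group $G$ by $\SN$ \cite{Bi04}. For $N\geq8$ they were answered by Lemeux \cite{Le14} for duals of discrete groups and by Wahl \cite{Wah15} for matrix quantum groups of Kac type. Fima and Troupel then computed the Haar state of an arbitrary free wreath product. They deduced \cite[Theorem B]{FT24} that $\Linf(G\wr_*\SN)$ is a full and prime factor without Cartan subalgebra when $G$ is \emph{infinite} and $N\geq4$. They left open the case $N=3$ and the case of finite $G$ \cite[Remark 5.2]{FT24}. Their later factoriality theorem for generalized free wreath products \cite[Theorem B]{FT25} still requires both quantum groups to be infinite, and Fima and Qiu \cite{FQ25} treat the situation where $\SN$ is replaced by the dual of a finite group.

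\vspace{0.2cm}

\noindent Our main result gives the exact range of validity of \cite[Theorem B]{FT24}, together with its C*-algebraic counterpart. We write $\sigma^G$ for the modular group of the Haar state of $G$, and $\Lambda(G)$ for the subgroup of $\R_+^*$ generated by the eigenvalues of its modular operator. Since $G\wr_*S_1^+=G$, we exclude $N=1$.

\begin{theoremA}\label{THMA}
Let $G$ be a compact quantum group, $N\geq2$ and $\GG=G\wr_*\SN$. The following are equivalent.
\begin{enumerate}
\item Either $N\geq5$, or $N\in\{3,4\}$ and $G$ is non-trivial.
\item $\Linf(\GG)$ is a factor.
\item $C_r(\GG)$ is simple.
\end{enumerate}
Under these conditions the factor $\Linf(\GG)$ is non-amenable, full, prime and has no Cartan subalgebra. Moreover:
\begin{itemize}
\item If $G$ is Kac, $\Linf(\GG)$ has type ${\rm II}_1$, and $C_r(\GG)$ has a unique tracial state, stable rank one and strict comparison.
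\item If $G$ is not Kac, $C_r(\GG)$ is purely infinite. The factor $\Linf(\GG)$ has type ${\rm III}_\lambda$ if $\Lambda(G)=\lambda^\Z$ with $0<\lambda<1$, and type ${\rm III}_1$ otherwise. One has
$$Sd(\Linf(\GG))=\Lambda(G),\qquad T(\Linf(\GG))=\{t\in\R\,:\,\sigma_t^G=\id\},$$
and the $\tau$-invariant is the weakest topology on $\R$ making $t\mapsto\sigma^G_t$ continuous.
\end{itemize}
\end{theoremA}

\noindent The hardest case is that of trivial $G$, where no free product decomposition is available. It follows from the next theorem. Selflessness, due to Robert \cite{Ro25}, is recalled in Section \ref{SecFree}.

\begin{theoremA}\label{THMB}
If $\dim B\geq5$, then $\Linf(\Aut^+(B))$ is a full ${\rm II}_1$ factor and $C_r(\Aut^+(B))$ is selfless for the Haar state. In particular $C_r(\Aut^+(B))$ is simple and has a unique tracial state, stable rank one and strict comparison.
\end{theoremA}

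\noindent Factoriality and simplicity are sometimes quoted for all $\dim B\geq5$, for instance in \cite{BEHY23}, but we know of no earlier proof for $\dim B\in\{5,6,7\}$. To our knowledge, stable rank one and strict comparison are also new for $\dim B\geq8$.

\vspace{0.2cm}

\noindent Following Vaes and Vergnioux \cite{VV07}, Brannan estimates the operator of conjugation by the generators, and his estimates need $\dim B\geq8$. We proceed differently. Bi-exactness \cite{Is15} shows that the center is finite dimensional. Normal traces form an algebra under convolution, and this forces a finite dimensional center to consist of polynomials. A short computation in top degree then shows that central polynomials are scalar. The spectral gap is obtained as a consequence.

\vspace{0.2cm}

\noindent Rapid decay and a spectral gap are known to imply simplicity and uniqueness of the trace; see \cite{VV07,Br13}, and \cite{AJW26} for a general statement. We upgrade this to selflessness in Theorem \ref{ThmSelfless}. The use of rapid decay to pass from moments to norms follows \cite{AGKP25}, and the suppression of crossing pairings in Gaussian sums is inspired by \cite{BBH23}. Other recent approaches to selflessness appear in \cite{KP26,KLW26} and may overlap with this abstract criterion.

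\vspace{0.2cm}

\noindent When $G$ is non-trivial, we use the Haar state formula of \cite{FT24} to write a corner of the free wreath product as a free product \emph{without amalgamation}. This is an instance of Dykema's compression technique \cite{Dy93,DR00}. Together with Theorem \ref{THMB}, it gives an exact formula.

\begin{theoremA}\label{THMC}
Let $N\geq5$, let $G$ be a compact quantum group, and let $p=u_{11}$ be a coefficient of the fundamental representation of $\SN$. With respect to the normalized Haar states,
$$p\Linf(G\wr_*\SN)p\;\simeq\; p\Linf(\SN)p\,*\,\Linf(G)^{*N^2}.$$
\end{theoremA}

\noindent Finally, consider the quantum reflection groups $H_N^{s+}=\widehat{\Z_s}\wr_*\SN$, where $1\leq s\leq\infty$ and $\Z_\infty=\Z$. Their reduced C*-algebras were distinguished for $N\geq8$ in \cite[Corollary 7.1]{FT24}. Theorem \ref{THMA} removes this restriction.

\begin{corollaryA}\label{CORD}
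For $N,N'\geq2$ and $1\leq s,s'\leq\infty$, one has $C_r(H_N^{s+})\simeq C_r(H_{N'}^{s'+})$ if and only if $(N,s)=(N',s')$.
\end{corollaryA}

\noindent Section 2 collects the results that we quote. Sections 3 and 4 prove Theorem \ref{THMB}. Section 5 describes the corners of a free wreath product and proves Theorem \ref{THMC}. Theorem \ref{THMA} is proved in Section 6 and Corollary \ref{CORD} in Section 7. We do not treat amalgamated free wreath products, nor quantum automorphism groups of non-tracial states.

\section{Preliminaries}

\subsection{Notations}

Except for ultrapowers, C*-algebras and preduals are separable. Inner products are linear in the second variable, and tensor products of C*-algebras are minimal. For a state $\varphi$ we put $\Vert x\Vert_2=\varphi(x^*x)^{1/2}$. A \emph{Haar unitary} is a unitary $v$ with $\varphi(v^k)=0$ for all $k\neq0$. Statements of \cite{FT24} are numbered as in the arXiv version.

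\vspace{0.2cm}

\noindent Let $\varphi$ be a faithful normal state with modular group $\sigma^\varphi$. We call $x$ an \emph{eigenoperator} with eigenvalue $\lambda>0$ if $\sigma_t^\varphi(x)=\lambda^{it}x$ for all $t$. In that case $\varphi(xx^*)=\lambda\varphi(x^*x)$. The state is \emph{almost periodic} if its modular operator is diagonalizable, and we then write $\Lambda(\varphi)$ for the group generated by the eigenvalues. For such a state, a topology on $\R$ makes $t\mapsto\sigma_t^\varphi$ continuous if and only if it makes all the characters $t\mapsto\lambda^{it}$, $\lambda\in\Lambda(\varphi)$, continuous. See \cite{Co74} for fullness and for the invariants $Sd$ and $\tau$.

\subsection{Free products}\label{SecFree}

All free products of algebras with states are reduced. The next statement combines \cite[Theorem 4.1, Corollary 4.3]{Ue11a}, \cite[Corollary 2.3, Theorem 3.2]{Ue11b} and \cite[Theorem A]{BHR14}.

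\begin{theorem}\label{ThmUeda}
Let $(M_1,\varphi_1)$ and $(M_2,\varphi_2)$ be von Neumann algebras with almost periodic faithful normal states, with $M_1$ diffuse and $M_2\neq\C$. Let $\Lambda$ be the group generated by $\Lambda(\varphi_1)$ and $\Lambda(\varphi_2)$. Then $M=M_1*M_2$ is a full and prime factor with no Cartan subalgebra. It has type ${\rm II}_1$ if $\Lambda=\{1\}$. Otherwise it has type ${\rm III}_\lambda$ with $\lambda\neq0$, and
$$Sd(M)=\Lambda,\qquad T(M)=\{t\in\R\,:\,\lambda^{it}=1\text{ for all }\lambda\in\Lambda\},$$
while $\tau(M)$ is the weakest topology making $t\mapsto\lambda^{it}$ continuous for all $\lambda\in\Lambda$.
\end{theorem}

\noindent Let $A\neq\C$ be a unital C*-algebra with a faithful state $\varphi$. An inclusion $(A,\varphi)\subset(\widetilde A,\widetilde\varphi)$ is \emph{existential} if the diagonal embedding of $A$ into some ultrapower $A^{\mathcal U}$ extends to a state preserving embedding of $\widetilde A$. The pair $(A,\varphi)$ is \emph{selfless} if the inclusion of the first factor in $(A,\varphi)*(A,\varphi)$ is existential.

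\begin{theorem}\label{ThmQuoted}
Let $(A,\varphi)$ and $(A',\varphi')$ be unital C*-algebras different from $\C$, with faithful states.
\begin{enumerate}
\item {\rm\cite[Theorem 2.6]{Ro25}} If $A\subset A*A'$ is existential, then $(A,\varphi)$ is selfless.
\item {\rm\cite[Theorem 3.1]{Ro25}} If $(A,\varphi)$ is selfless, then $A$ is simple. If in addition $\varphi$ is a trace, then $A$ has a unique tracial state, stable rank one and strict comparison. If $\varphi$ is not a trace, then $A$ is purely infinite.
\item {\rm\cite[Theorem A]{FKOP25}} Suppose that there are unitaries $v_1,v_2$ in the centralizer of $\varphi$ and $a$ in the centralizer of $\varphi'$ with $\varphi(v_1)=\varphi(v_2)=\varphi(v_1^*v_2)=\varphi'(a)=0$. Then $A*A'$ is selfless.
\item {\rm\cite[Theorem 2]{Dy99}} If $\varphi$ is a trace, $A'$ is commutative and $\varphi'$ is given by an atomless measure, then $A*A'$ is simple with a unique tracial state.
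\item {\rm\cite{Th23}} If $\varphi$ is a trace and the von Neumann algebra of its GNS representation is diffuse, then $A$ contains a Haar unitary.
\end{enumerate}
\end{theorem}

\subsection{Compact quantum groups}

For a compact quantum group $G$ we write $\Pol(G)\subset C_r(G)\subset\Linf(G)$ for its Hopf $*$-algebra, reduced C*-algebra and von Neumann algebra. The Haar state $h_G$, or simply $h$, is faithful on all three. The algebra $\Pol(G)$ is spanned by eigenoperators, so $h_G$ is almost periodic. If $G$ is Kac, the antipode $S$ extends to a $*$-anti-automorphism of $C_r(G)$ and of $\Linf(G)$.

\vspace{0.2cm}

\noindent Suppose that $G$ is Kac, and let $J$ be the modular conjugation on $\Ltwo(G)$. From bi-exactness of $\widehat G$ in the sense of \cite{Is15} we use only the following property: there is a unital completely positive map $\Theta:C_r(G)\ot C_r(G)^\op\to\mathcal B(\Ltwo(G))$ such that
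\begin{equation}\label{EqAO}
\Theta(a\ot b^\op)-aJb^*J\quad\text{is compact for all }a,b\in C_r(G).
\end{equation}

\begin{lemma}\label{LemUnitary}
If $G$ is non-trivial, there is a unitary $a\in C_r(G)$ fixed by $\sigma^G$ with $h_G(a)=0$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is finite. Then $C_r(G)=\bigoplus_kM_{n_k}(\C)$ has dimension $d\geq2$ and $h_G=\sum_k\frac{n_k}{d}\Tr_k$. The counit gives a block of size $1$, so $d\geq n_k^2+1\geq2n_k$ for every other block. Hence the minimal projections $e_j$ of a maximal abelian subalgebra satisfy $h_G(e_j)\leq\frac12$. These numbers sum to $1$, so they are the side lengths of a closed, possibly degenerate, polygon. This gives scalars $z_j$ of modulus one with $\sum_jz_jh_G(e_j)=0$. Take $a=\sum_jz_je_j$.

\vspace{0.2cm}

\noindent Suppose now that $G$ is infinite, so that $\Linf(G)$ is diffuse \cite[Lemma 2.4]{FT24}. We recall why the centralizer $M_0$ of $h_G$ is diffuse. Assume that $e$ is a minimal projection of $M_0$. A non-zero eigenoperator $x\in e\Linf(G)e$ satisfies $x^*x,xx^*\in eM_0e=\C e$, hence $x^*x=xx^*$. Its eigenvalue is therefore $1$, and $x\in\C e$. Eigenoperators span a weakly dense subspace of $e\Linf(G)e$, so $e$ is minimal in $\Linf(G)$, a contradiction.

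The $h_G$-preserving expectation onto $M_0$ kills the eigenoperators with eigenvalue different from $1$, so it maps $\Pol(G)$ into itself. Thus $C_r(G)\cap M_0$ is weakly dense in $M_0$, and it contains a Haar unitary by Theorem \ref{ThmQuoted}(5).
\end{proof}

\subsection{Quantum automorphism groups}\label{SecAut}

Let $\dim B=N\geq5$ and $K=\Aut^+(B)$. The canonical trace of $B$ is the restriction of the normalized trace of ${\rm End}(B)$. In an orthonormal basis of $B$ made of self-adjoint elements, the fundamental representation $u=(u_{ij})$ is a unitary $N\times N$ matrix whose entries are self-adjoint and generate $\Pol(K)$. In particular $K$ is Kac.

\vspace{0.2cm}

\noindent By \cite{Ba99}, the irreducible representations can be labelled $u^n$, $n\geq0$, with $u^0=1$, $u=u^0\oplus u^1$ and
$$u^m\ot u^n\simeq u^{|m-n|}\oplus u^{|m-n|+1}\oplus\dots\oplus u^{m+n}.$$
These are the fusion rules of $SO(3)$. The character $\chi=\sum_iu_{ii}$ therefore has the same moments as the corresponding character of $SO(3)$, and $\Vert\chi\Vert=4$ in $C_r(K)$. The dimensions $d_n=\dim u^n$ satisfy
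\begin{equation}\label{EqDim}
d_0=1,\qquad d_1=N-1,\qquad d_{n+1}=(N-2)d_n-d_{n-1}.
\end{equation}
Let $V_n$ be the span of the coefficients of $u^0,\dots,u^n$. We quote two analytic results, both valid for all $N\geq5$.
\begin{itemize}
\item $\widehat K$ has rapid decay \cite[Theorem 4.10]{Br13}: there is $C\geq1$ such that $\Vert x\Vert\leq C(1+n)^C\Vert x\Vert_2$ for all $n$ and $x\in V_n$.
\item $\widehat K$ is bi-exact and $\Linf(K)$ is strongly solid \cite[Theorem C, Corollary A]{Is15}.
\end{itemize}

\subsection{Free wreath products}\label{SecWreath}

For $\SN$, the entries $u_{ij}$ are projections whose rows and columns sum to $1$, and $h(u_{ij})=\frac1N$. The trace preserving expectation of $\Linf(\SN)$ onto the span of the $i$-th row is
$$E_i(x)=N\sum_{j=1}^Nh(xu_{ij})u_{ij}.$$
The full C*-algebra of $\GG=G\wr_*\SN$ is the universal one generated by $C(\SN)$ and $N$ copies $\nu_i(C(G))$ of $C(G)$, where $\nu_i(C(G))$ commutes with the $i$-th row of $u$. By \cite[Theorem 3.2]{FT24}, the Haar state $h$ of $\GG$ restricts to the Haar state on $C(\SN)$, and for $n\geq1$
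\begin{equation}\label{EqHaar}
h\big(x_0\nu_{i_1}(b_1)x_1\cdots\nu_{i_n}(b_n)x_n\big)=0
\end{equation}
whenever $x_k\in C(\SN)$, $b_k\in\ker h_G$, and $E_{i_k}(x_k)=0$ for each $k$ with $i_k=i_{k+1}$.

\vspace{0.2cm}

\noindent Consequently the inclusion of $C(\SN)$ and the maps $\nu_i$ induce state preserving embeddings of the reduced C*-algebras and of the von Neumann algebras. By Kaplansky's density theorem, \eqref{EqHaar} also holds for $x_k\in\Linf(\SN)$ and $b_k\in\Linf(G)$. The modular group $\sigma$ of $h$ satisfies \cite[Proposition 3.7]{FT24}
\begin{equation}\label{EqModular}
\sigma_t\vert_{\Linf(\SN)}=\id,\qquad\sigma_t\circ\nu_i=\nu_i\circ\sigma_t^G.
\end{equation}

\section{The center of a quantum automorphism group}

\noindent In this section $Z$ denotes the center of $\Linf(K)$ and $E_Z$ the trace preserving expectation onto it.

\subsection{The center is finite dimensional}

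The first step is a standard use of the Akemann--Ostrand property \eqref{EqAO}.

\begin{proposition}\label{PropFinite}
Let $K$ be a compact quantum group with a unitary representation $u=(u_{ij})$ of dimension $N$ whose entries are self-adjoint and generate $\Pol(K)$. Suppose that $\widehat K$ is bi-exact and that $\chi=\sum_iu_{ii}$ has norm less than $N$ in $C_r(K)$. Put
$$\Phi(x)=\frac x2+\frac1{2N}\sum_{i,j}u_{ij}xu_{ij},\qquad\Omega=\frac12+\frac1{2N}\sum_{i,j}u_{ij}\ot u_{ij}^\op\in C_r(K)\ot C_r(K)^\op.$$
Then $Z$ is finite dimensional, and there is $0<\kappa<1$ such that $\Vert\Omega\Vert\leq\kappa$ and
$$\Vert\Phi(x)-E_Z(x)\Vert_2\leq\kappa\Vert x\Vert_2\quad\text{for all }x\in\Linf(K).$$
\end{proposition}

\begin{proof}
We have $S(u_{ij})=u_{ji}$, so $K$ is Kac and $b^\op\mapsto S(b)$ is a $*$-isomorphism $C_r(K)^\op\to C_r(K)$. It carries $\sum u_{ij}\ot u_{ij}^\op$ to $\sum u_{ij}\ot u_{ji}=\Delta(\chi)$. Hence $\Vert\Omega\Vert\leq\frac12+\frac{\Vert\chi\Vert}{2N}<1$.

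The extension of $\Phi$ to $\Ltwo(K)$ is the self-adjoint operator $T=\frac12+\frac1{2N}\sum u_{ij}Ju_{ij}J$. Since $\sum_{i,j}u_{ij}^2=N$, for $\xi\in\Ltwo(K)$ we have
\begin{equation}\label{EqDirichlet}
\sum_{i,j}\Vert(u_{ij}-Ju_{ij}J)\xi\Vert^2=4N\langle\xi,(1-T)\xi\rangle,\qquad\sum_{i,j}\Vert(u_{ij}+Ju_{ij}J)\xi\Vert^2=4N\langle\xi,T\xi\rangle.
\end{equation}
So $0\leq T\leq1$, and $\ker(1-T)$ is the space of central vectors, which is $\Ltwo(Z)$. By \eqref{EqAO}, $T-\Theta(\Omega)$ is compact, so the essential norm of $T$ is at most $\Vert\Omega\Vert<1$. Therefore $1$ is an isolated point of the spectrum of $T$ and has finite multiplicity. Both assertions follow.
\end{proof}

\subsection{A finite dimensional center is polynomial}

This step holds for every quantum group of Kac type. Convolution of traces has been used for other purposes, for example in \cite{FSW24}.

\begin{proposition}\label{PropPolynomial}
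If $K$ is Kac and $Z$ is finite dimensional, then $Z\subset\Pol(K)$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the space of normal linear functionals $\omega$ on $\Linf(K)$ with $\omega(xy)=\omega(yx)$ for all $x,y$. Such a functional is determined by its restriction to $Z$, so $\mathcal T$ is finite dimensional. For $\omega,\omega'\in\mathcal T$ put
$$\omega*\omega'=(\omega\ot\omega')\circ\Delta,\qquad\omega^\sharp(x)=\overline{\omega(S(x^*))}.$$
Both belong to $\mathcal T$, because $\Delta$ is a normal homomorphism and $S$ is a normal anti-automorphism.

Choose unitary representatives $u^\alpha$, acting on $H_\alpha$, of the classes $\alpha\in\Irr(K)$. For $\omega\in\Linf(K)_*$ set
$$\widehat\omega=\big((\id\ot\omega)(u^\alpha)\big)_\alpha\in\prod_\alpha\mathcal B(H_\alpha).$$
Then $\Vert\widehat\omega\Vert\leq\Vert\omega\Vert$ and $\widehat{\omega*\omega'}=\widehat\omega\,\widehat{\omega'}$. Since $S((u^\alpha_{ij})^*)=u^\alpha_{ji}$, we also have $\widehat{\omega^\sharp}=\widehat\omega^*$. The functionals $h(x\,\cdot)$ with $x\in\Pol(K)$ are norm dense in the predual, and their transforms have finite support by the orthogonality relations. Hence every $\widehat\omega$ lies in the $c_0$-direct sum of the $\mathcal B(H_\alpha)$.

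Thus $\widehat{\mathcal T}$ is a finite dimensional C*-subalgebra of this $c_0$-sum. It is spanned by its projections, and a projection in a $c_0$-sum has finite support. So every element of $\widehat{\mathcal T}$ has finite support.

For $z\in Z$, the functional $h(z^*\,\cdot)$ belongs to $\mathcal T$. Hence $z$ is orthogonal to the coefficients of all but finitely many $u^\alpha$, which means that $z\in\Pol(K)$.
\end{proof}

\subsection{Central polynomials}

We return to $K=\Aut^+(B)$.

\begin{proposition}\label{PropAlgebraic}
If $N=\dim B\geq5$, the center of $\Pol(\Aut^+(B))$ is $\C1$.
\end{proposition}

\begin{proof}
Let $H_1$ be the space of $u^1$. For $n\geq1$, $u^n$ occurs exactly once in $(u^1)^{\ot n}$. Let $H_n\subset H_1^{\ot n}$ be the corresponding subspace. By uniqueness, $H_{n+1}$ is contained in both $H_n\ot H_1$ and $H_1\ot H_n$.

Suppose that $z$ is central and not scalar. Write
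$$z=\sum_{k=0}^n(\Tr\ot\id)\big((X_k\ot1)u^k\big),\qquad X_k\in\mathcal B(H_k),$$
with $n\geq1$ and $X:=X_n\neq0$. We extend $X$ by zero to $H_1^{\ot n}$. Let $P$ be the orthogonal projection of $H_1^{\ot(n+1)}$ onto $H_{n+1}$. For $Y\in\mathcal B(H_1)$, the element $z$ commutes with $y=(\Tr\ot\id)((Y\ot1)u^1)$. Only the term $k=n$ contributes to the components of $zy$ and $yz$ along $u^{n+1}$. Since the coefficients of $u^{n+1}$ are linearly independent, we get
\begin{equation}\label{EqTop}
P(X\ot Y)P=P(Y\ot X)P\quad\text{for all }Y\in\mathcal B(H_1).
\end{equation}

Fix an orthonormal basis $(e_a)$ of $H_1$. Define $L_a,R_a:H_n\to H_{n+1}$ by
$$L_a\xi=P(e_a\ot\xi),\qquad R_a\xi=P(\xi\ot e_a).$$
The operators $\sum_aL_a^*L_a$ and $\sum_aR_a^*R_a$ are the left and right partial traces of $P$ over $H_1$. As $K$ is Kac, they are self-intertwiners of $u^n$, hence scalars. Taking traces gives
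\begin{equation}\label{EqPartial}
\sum_aL_a^*L_a=\sum_aR_a^*R_a=r\cdot1,\qquad r:=\frac{d_{n+1}}{d_n}.
\end{equation}
With $Y=e_ae_b^*$, equation \eqref{EqTop} reads $R_aXR_b^*=L_aXL_b^*$. Multiply by $L_a^*$ on the left and $L_b$ on the right, and sum over $a,b$. With $W=\sum_aL_a^*R_a$ we obtain $WXW^*=r^2X$. Since $X\neq0$, this forces $\Vert W\Vert\geq r$.

We now bound $\Vert W\Vert$ from above. For unit vectors $\xi,\eta\in H_n$,
$$\langle\xi,W\eta\rangle=\sum_a\langle e_a\ot\xi,\eta\ot e_a\rangle-\sum_a\big\langle(1-P)(e_a\ot\xi),(1-P)(\eta\ot e_a)\big\rangle.$$
Write $\eta=\sum_ae_a\ot\eta_a$ with $\eta_a\in H_1^{\ot(n-1)}$. The first sum equals $\langle\xi,\sum_a\eta_a\ot e_a\rangle$, so its modulus is at most $1$. By \eqref{EqPartial},
$$\sum_a\Vert(1-P)(e_a\ot\xi)\Vert^2=\sum_a\Vert(1-P)(\eta\ot e_a)\Vert^2=d_1-r.$$
By the Cauchy--Schwarz inequality, the second sum has modulus at most $d_1-r$. Hence $r\leq\Vert W\Vert\leq1+d_1-r=N-r$, that is, $r\leq N/2$.

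On the other hand, put $r_k=d_{k+1}/d_k$. Then $r_0=N-1>N/2$. If $r_{k-1}>N/2$, then \eqref{EqDim} gives
$$r_k=N-2-\frac1{r_{k-1}}>N-2-\frac2N>\frac N2,$$
where the last inequality holds because $N\geq5$. So $r=r_n>N/2$, a contradiction.
\end{proof}

\begin{corollary}\label{CorFull}
If $\dim B\geq5$, then $\Linf(\Aut^+(B))$ is a full ${\rm II}_1$ factor.
\end{corollary}

\begin{proof}
By Section \ref{SecAut}, Proposition \ref{PropFinite} applies. Propositions \ref{PropPolynomial} and \ref{PropAlgebraic} then give $Z=\C1$. The algebra is finite and infinite dimensional, so it is a ${\rm II}_1$ factor. By Proposition \ref{PropFinite} and \eqref{EqDirichlet},
$$4N(1-\kappa)\Vert x-h(x)1\Vert_2^2\leq\sum_{i,j}\Vert u_{ij}x-xu_{ij}\Vert_2^2$$
for all $x$. So every central sequence is trivial, and the factor is full \cite{Co74}.
\end{proof}

\section{Selflessness}

\noindent The remaining part of Theorem \ref{THMB} follows from a general criterion.

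\begin{theorem}\label{ThmSelfless}
Let $A$ be a unital C*-algebra with a faithful tracial state $\varphi$. Let $V_0\subset V_1\subset\cdots$ be finite dimensional self-adjoint subspaces containing $1$, with $V_mV_n\subset V_{m+n}$ and with dense union $\mathcal A$. Let $a_1,\dots,a_r\in V_1$ be self-adjoint with $\sum_ia_i^2=1$, and put $\Phi(x)=\sum_ia_ixa_i$. Suppose that there are $C\geq1$ and $0<\kappa<1$ such that:
\begin{enumerate}
\item $\Vert x\Vert\leq C(1+n)^C\Vert x\Vert_2$ for all $n$ and $x\in V_n$;
\item $\Vert\Phi(x)-\varphi(x)1\Vert_2\leq\kappa\Vert x\Vert_2$ for all $x\in A$;
\item $\Vert\sum_ia_i\ot a_i^\op\Vert\leq\kappa$ in $A\ot A^\op$.
\end{enumerate}
Then $(A,\varphi)$ is selfless.
\end{theorem}

\noindent Condition (3) implies $A\neq\C$. Let $(\widetilde A,\widetilde\varphi)$ be the free product of $(A,\varphi)$ with $C([-2,2])$, equipped with the semicircle law, and let $w\in\widetilde A$ be the semicircular generator. We will approximate $w$ by random elements of $A$.

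\vspace{0.2cm}

\noindent Fix $n\geq1$. Let $(b_k)_k$ be the finite family of the real and imaginary parts of the $r^n$ products $a_{i_1}\cdots a_{i_n}$. These are self-adjoint elements of $V_n$. For any $c$,
$${\rm Re}\,c\ot{\rm Re}\,c+{\rm Im}\,c\ot{\rm Im}\,c=\tfrac12(c\ot c^*+c^*\ot c),$$
and the family of products is stable under the adjoint. Therefore
$$\sum_kb_k\ot b_k^\op=\Big(\sum_ia_i\ot a_i^\op\Big)^n,\qquad\sum_kb_kxb_k=\Phi^n(x),\qquad\sum_kb_k^2=1.$$
Put $\beta_n=C^2(1+n)^{2C}$. For all $x\in A$ we have
\begin{equation}\label{EqThree}
\sum_k\Vert b_k\Vert^2\leq\beta_n,\qquad\Vert\Phi^n(x)-\varphi(x)1\Vert_2\leq\kappa^n\Vert x\Vert_2,\qquad\sum_k|\varphi(b_kx)|^2\leq\kappa^n\Vert x\Vert_2^2.
\end{equation}
The first inequality follows from (1). The second follows from (2), since $\Phi$ is unital and trace preserving. For the third, the Gram matrix $\Gamma=(\varphi(b_kb_l))_{k,l}$ satisfies, by (3),
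$$\Vert\Gamma\Vert^2\leq\sum_{k,l}|\varphi(b_kb_l)|^2=(\varphi\ot\varphi)\Big(\Big(\sum_kb_k\ot b_k^\op\Big)^2\Big)\leq\kappa^{2n}.$$
Define $y_n=\sum_kg_kb_k\in V_n$, where the $g_k$ are independent standard real Gaussian variables. We take all the $y_n$ on one probability space.

\begin{lemma}\label{LemMoments}
For $\ell\geq1$ and $x_0,\dots,x_\ell\in A$,
$$\big|\E\,\varphi(x_0y_nx_1\cdots y_nx_\ell)-\widetilde\varphi(x_0wx_1\cdots wx_\ell)\big|\leq(\ell\beta_n)^\ell\kappa^n\prod_i\Vert x_i\Vert.$$
\end{lemma}

\begin{proof}
Both moments vanish for odd $\ell$. Let $\ell=2m$ and assume $\Vert x_i\Vert\leq1$ for all $i$. By Wick's formula, the first moment is $\sum_\pi W_\pi$, where $\pi$ runs over the pairings of $\{1,\dots,\ell\}$ and
$$W_\pi(x_0,\dots,x_\ell)=\sum\varphi(x_0b_{k_1}x_1\cdots b_{k_\ell}x_\ell).$$
The last sum is over the tuples $(k_1,\dots,k_\ell)$ that are constant on the blocks of $\pi$.

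By \cite[Theorem 14.4]{NS06}, the second moment is $\sum_\pi F_\pi$, where $F_\pi$ vanishes for crossing $\pi$ and obeys the following recursion. For the empty pairing, $F_\pi(x_0)=\varphi(x_0)$. If $\pi$ is non-empty and has no block of the form $\{i,i+1\}$, then $F_\pi=0$. If $\{i,i+1\}$ is a block and $\pi'$ is obtained by deleting it, then
$$F_\pi(x_0,\dots,x_\ell)=\varphi(x_i)F_{\pi'}(x_0,\dots,x_{i-1}x_{i+1},\dots,x_\ell).$$

We show by induction on $m$ that $|W_\pi-F_\pi|\leq2m\beta_n^m\kappa^n$. For $m=0$ the two terms are equal. For $m\geq1$, choose a block $\{i,j\}$, $i<j$, with $j-i$ minimal. Fix the indices attached to the other blocks and sum over $k_i=k_j$. By traciality we obtain $\varphi(\Phi^n(Y)Y')$, where
$$Y=x_ib_{k_{i+1}}\cdots b_{k_{j-1}}x_{j-1},\qquad Y'=x_jb_{k_{j+1}}\cdots x_\ell\,x_0b_{k_1}\cdots x_{i-1}.$$
By \eqref{EqThree}, this differs from $\varphi(Y)\varphi(Y')$ by at most $\kappa^n\Vert Y\Vert\Vert Y'\Vert$. Each of the other $m-1$ indices occurs twice in $YY'$. Summing over them gives
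\begin{equation}\label{EqStep}
\Big|W_\pi-\sum\varphi(Y)\varphi(Y')\Big|\leq\beta_n^{m-1}\kappa^n.
\end{equation}

If $j=i+1$, the sum in \eqref{EqStep} is $\varphi(x_i)W_{\pi'}(x_0,\dots,x_{i-1}x_{i+1},\dots,x_\ell)$, and the induction hypothesis gives the claim.

If $j>i+1$, then $F_\pi=0$. By minimality, $i+1$ is paired with a point outside $[i,j]$. So the index $k=k_{i+1}$ occurs once in $Y$ and once in $Y'$. By traciality, $\varphi(Y)=\varphi(b_kY_0)$ and $\varphi(Y')=\varphi(b_kY_0')$, where $Y_0$ and $Y_0'$ are the products of the remaining letters and do not depend on $k$. The third inequality in \eqref{EqThree} gives
$$\sum_k|\varphi(Y)\varphi(Y')|\leq\kappa^n\Vert Y_0\Vert\Vert Y_0'\Vert.$$
Summing over the remaining $m-2$ indices bounds the sum in \eqref{EqStep} by $\beta_n^{m-2}\kappa^n$. Since $\beta_n\geq1$, the claim follows again.

There are at most $\ell^{\ell-1}$ pairings, which proves the lemma.
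\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSelfless}]
Let $f$ be a non-commutative polynomial in one self-adjoint variable $X$ with coefficients in $\mathcal A$. We claim that, almost surely,
\begin{equation}\label{EqLimsup}
\limsup_n\Vert f(y_n)\Vert\leq\Vert f(w)\Vert.
\end{equation}
Write $q=f^*f$ as a finite sum of monomials $x_0Xx_1\cdots Xx_\ell$ with $\ell\leq d$, for some $d\geq1$. Let $R\geq 1$ be an upper bound for the sum of the corresponding products $\prod_i\Vert x_i\Vert$. There is an integer $L$ such that $q(y_n)\in V_{Ln}$ for all $n\geq1$. For an integer $m\geq1$, condition (1) gives
$$\Vert f(y_n)\Vert^{4m}=\Vert q(y_n)^m\Vert^2\leq C^2(1+mLn)^{2C}\varphi\big(q(y_n)^{2m}\big).$$
Expanding $q^{2m}$ and applying Lemma \ref{LemMoments}, we get
$$\E\Vert f(y_n)\Vert^{4m}\leq C^2(1+mLn)^{2C}\Big(\Vert f(w)\Vert^{4m}+R^{2m}(2md\beta_n)^{2md}\kappa^n\Big).$$
Take $m=\lceil\sqrt n\,\rceil$ and fix $\varepsilon>0$. The logarithm of $R^{2m}(2md\beta_n)^{2md}\kappa^n$ is $n\log\kappa+O(\sqrt n\log n)$, so this term is at most $\varepsilon^{4m}$ for large $n$. By Markov's inequality, for large $n$,
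$$\mathbb P\big(\Vert f(y_n)\Vert>\Vert f(w)\Vert+2\varepsilon\big)\leq C^2(1+mLn)^{2C}\left(\frac{\Vert f(w)\Vert+\varepsilon}{\Vert f(w)\Vert+2\varepsilon}\right)^{4m}.$$
The right-hand side is summable in $n$, so \eqref{EqLimsup} follows from the Borel--Cantelli lemma.

\vspace{0.2cm}

\noindent The polynomials $f$ form a space of countable dimension. Choose a basis, and a realization of $(y_n)$ such that \eqref{EqLimsup} holds for all $\mathbb Q[i]$-linear combinations of basis elements. Approximating the scalars, we see that \eqref{EqLimsup} then holds for every $f$.

Let $\mathcal U$ be a free ultrafilter. The map $f(w)\mapsto(f(y_n))_n$ is well defined and contractive. It extends to a unital $*$-homomorphism $\widetilde A\to A^{\mathcal U}$ whose restriction to $A$ is the diagonal embedding. By Theorem \ref{ThmQuoted}(4), $\widetilde A$ is simple with a unique trace, so this homomorphism is injective and trace preserving. Thus $A\subset\widetilde A$ is existential, and Theorem \ref{ThmQuoted}(1) applies.
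\end{proof}

\begin{proof}[Proof of Theorem \ref{THMB}]
The von Neumann algebraic statement is Corollary \ref{CorFull}. Apply Theorem \ref{ThmSelfless} to $C_r(\Aut^+(B))$, with the spaces $V_n$ of Section \ref{SecAut} and the family $(a_i)$ consisting of $1/\sqrt2$ and the $u_{ij}/\sqrt{2N}$. Condition (1) is rapid decay. Conditions (2) and (3) follow from Proposition \ref{PropFinite}, since $Z=\C1$. The last assertion is Theorem \ref{ThmQuoted}(2).
\end{proof}

\begin{remark}
The same proof shows that $C_r(O_N^+)$ is selfless for $N\geq3$. In that case $\Vert\chi\Vert=2$, the dual is bi-exact \cite{Is15} and has rapid decay \cite{Ve07}, and $\Linf(O_N^+)$ is a factor \cite{VV07}.
\end{remark}

\section{Corners of free wreath products}

\noindent Let $\GG=G\wr_*\SN$, $A=C_r(\GG)$, $M=\Linf(\GG)$ and $I=\{1,\dots,N\}^2$. For $s=(i,j)\in I$ put
$$u_s=u_{ij},\qquad\theta_s(b)=\nu_i(b)u_{ij}\quad(b\in\Linf(G)).$$
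The map $\theta_s$ is a normal unital $*$-homomorphism into $u_sMu_s$, and $Nh\circ\theta_s=h_G$ by \eqref{EqHaar}. Also $\nu_i=\sum_j\theta_{(i,j)}$. A \emph{word} of length $n\geq1$ is a product
$$x_0\theta_{s_1}(b_1)x_1\cdots\theta_{s_n}(b_n)x_n,\qquad x_k\in\Linf(\SN),\quad b_k\in\Linf(G).$$
We call it \emph{reduced} if $h_G(b_k)=0$ for all $k$, and $h(u_{s_k}x_k)=0$ for each $k$ with $s_k=s_{k+1}$.

\begin{lemma}\label{LemWords}
\begin{enumerate}
\item The Haar state vanishes on reduced words.
\item For $I_0\subset I$, let $\mathcal D(I_0)$ be the $*$-algebra generated by $C_r(\SN)$ and the $\theta_s(C_r(G))$, $s\in I_0$. It is spanned by $C_r(\SN)$ and the reduced words with $x_k\in C_r(\SN)$, $b_k\in C_r(G)$ and $s_k\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. Write $s_k=(i_k,j_k)$. The word has the form appearing in \eqref{EqHaar}, with inner letters $x_k'=u_{s_k}x_ku_{s_{k+1}}$. Suppose that $i_k=i_{k+1}=i$. For each $l$,
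$$h(x_k'u_{il})=h(u_{s_{k+1}}u_{il}u_{s_k}x_k).$$
This vanishes unless $s_k=s_{k+1}=(i,l)$, in which case it equals $h(u_{s_k}x_k)=0$. So $E_i(x_k')=0$, and \eqref{EqHaar} applies.

\vspace{0.2cm}

\noindent$(2)$. We use induction on the length. Replacing $b_k$ by $b_k-h_G(b_k)1$ changes a word by a shorter one, or by an element of $C_r(\SN)$, because $\theta_s(1)=u_s$. When $s_k=s_{k+1}=s$, replacing $x_k$ by $x_k-Nh(u_sx_k)1$ also changes the word by a shorter one, because $\theta_s(b_k)\theta_s(b_{k+1})=\theta_s(b_kb_{k+1})$. After these replacements the word is reduced.
\end{proof}

\noindent Fix $s\in I$. Let $p=u_s$, let $h_p$ be the restriction of $Nh$ to $pMp$, and let $D$ be the norm closure of $\mathcal D(I\setminus\{s\})$.

\begin{proposition}\label{PropCorner}
Identifying $\Linf(G)$ with its image under $\theta_s$, we have
$$(pAp,h_p)=(pDp,h_p)*(C_r(G),h_G),\qquad(pMp,h_p)=(pD''p,h_p)*(\Linf(G),h_G).$$
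\end{proposition}

\begin{proof}
The algebra $A$ is generated by $D$ and $\theta_s(C_r(G))$, and $\theta_s(b)=p\theta_s(b)p$. Hence $pAp$ is generated by $pDp$ and $\theta_s(C_r(G))$. Since $h_p$ is faithful and normal, it suffices to show that $p\mathcal D(I\setminus\{s\})p$ and $\theta_s(C_r(G))$ are free.

By Lemma \ref{LemWords}, a centered element of $p\mathcal D(I\setminus\{s\})p$ is a sum of elements of two kinds:
\begin{itemize}
\item $pxp$, with $x\in C_r(\SN)$ and $h(px)=0$;
\item $pvp$, with $v$ a reduced word in which the index $s$ does not occur.
\end{itemize}
Consider a product that alternates between such elements and elements $\theta_s(b)$ with $h_G(b)=0$, and that contains at least one of the latter. It is a reduced word. Indeed, two consecutive occurrences of the index $s$ can only be separated by an element of the first kind. Lemma \ref{LemWords}(1) shows that $h_p$ vanishes on this product.
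\end{proof}

\begin{lemma}\label{LemHaar}
If $N\geq3$ and $G$ is non-trivial, then $(pDp,h_p)$ contains a Haar unitary fixed by $\sigma$. In particular $pD''p$ is diffuse.
\end{lemma}

\begin{proof}
Let $D_0$ be the C*-algebra of the $\sigma$-fixed elements of $D$. It contains $p$, and $h$ is a faithful trace on $D_0''$. Write $s=(i,j)$ and choose $k,l$ so that $i,k,l$ are distinct. Let $a$ be the unitary of Lemma \ref{LemUnitary}. By \eqref{EqModular} and \eqref{EqHaar}, $\nu_k(a)\nu_l(a)$ is a Haar unitary in $D_0$. So the finite von Neumann algebra $D_0''$ is diffuse, and so is $pD_0''p$. By Theorem \ref{ThmQuoted}(5), $pD_0p$ contains a Haar unitary $v$.

Since $v$ is fixed by $\sigma$, it generates a diffuse subalgebra of $pD''p$ that is the range of a faithful normal conditional expectation. Hence $pD''p$ is diffuse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMC}]
By Corollary \ref{CorFull}, $Q=\Linf(\SN)$ is a ${\rm II}_1$ factor. The projections $u_s$ all have the same trace, so there are $v_s\in Q$ with $v_s^*v_s=p$ and $v_sv_s^*=u_s$. Put $\rho_s(b)=v_s^*\theta_s(b)v_s$. This is a normal unital $*$-homomorphism $\Linf(G)\to pMp$, and $h_p\circ\rho_s=h_G$ because $Q$ lies in the centralizer of $h$. Since $\theta_s(b)=v_s\rho_s(b)v_s^*$, the algebra $pMp$ is generated by $pQp$ and the $N^2$ algebras $\rho_s(\Linf(G))$.

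It remains to prove that these algebras are free. An alternating product of centered elements which involves at least one $\rho_s$ can be written as
$$y_0\rho_{s_1}(b_1)y_1\cdots\rho_{s_n}(b_n)y_n,$$
where $h_G(b_k)=0$, $y_k\in pQp$, and $h(y_k)=0$ whenever $s_k=s_{k+1}$. This is a word with inner letters $x_k=v_{s_k}y_kv_{s_{k+1}}^*$. When $s_k=s_{k+1}$ we have $h(u_{s_k}x_k)=h(y_k)=0$. So the word is reduced, and Lemma \ref{LemWords}(1) applies.
\end{proof}

\section{The operator algebras of a free wreath product}

\noindent We keep the notation of Section 5.

\begin{proof}[Proof of Theorem \ref{THMA}]
\emph{Suppose that $(1)$ fails.} If $N=2$, both rows of $u$ consist of $u_{11}$ and $1-u_{11}$. So $u_{11}$ is a non-trivial central projection of $A$ and of $M$. If $N=3$ and $G$ is trivial, then $A=M=\C^6$.

If $N=4$ and $G$ is trivial, then $A=C(S_4^+)$ is infinite dimensional and embeds in $M_4(C(SU(2)))$ \cite{Ba99,BC08}. Evaluation at a point shows that $A$ is not simple. Moreover $A$ satisfies the standard polynomial identity of degree $8$, and therefore so does $M$. An infinite dimensional factor contains a copy of $M_5(\C)$, which does not satisfy this identity. So $M$ is not a factor. In all these cases $(2)$ and $(3)$ fail.

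\vspace{0.2cm}

\noindent\emph{Suppose that $G$ is trivial and $N\geq5$.} By Theorem \ref{THMB}, $A$ has all the stated properties, and $M$ is a full, hence non-amenable, ${\rm II}_1$ factor. Being strongly solid, $M$ is prime and has no Cartan subalgebra.

\vspace{0.2cm}

\noindent\emph{Suppose from now on that $G$ is non-trivial and $N\geq3$.} We first study the corner given by $p=u_s$, for an arbitrary $s\in I$. Let $v$ and $a$ be the unitaries of Lemmas \ref{LemHaar} and \ref{LemUnitary}. By Proposition \ref{PropCorner} and Theorem \ref{ThmQuoted}(3), applied to $v$, $v^2$ and $a$, the pair $(pAp,h_p)$ is selfless. In particular $pAp$ is simple.

By \eqref{EqModular}, $\sigma$ preserves $pD''p$, so it restricts to the modular group of $h_p$ on this algebra. Also by \eqref{EqModular}, a weakly dense subalgebra of $M$ is spanned by eigenoperators with eigenvalues in $\Lambda(G)$. Hence $h_p$ is almost periodic on $pD''p$, with eigenvalues in $\Lambda(G)$. By Proposition \ref{PropCorner} and Lemma \ref{LemHaar}, Theorem \ref{ThmUeda} applies to $pMp$ with $\Lambda=\Lambda(G)$. In particular $pMp$ is a factor.

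\vspace{0.2cm}

\noindent We now pass from the corners to the whole algebras. For $j\neq k$ we have $u_{1j}u_{2k}\neq0$, as one sees by evaluating on $S_N$.

Let $z$ be central in $M$. Each $u_sMu_s$ is a factor, so $zu_s=\lambda_su_s$ for some scalars $\lambda_s$. Computing $zu_{1j}u_{2k}$ in two ways gives $\lambda_{1j}=\lambda_{2k}$ for $j\neq k$. Given $j$ and $l$, we can choose $k\notin\{j,l\}$ because $N\geq3$, and so $\lambda_{1j}=\lambda_{1l}$. Hence $z=\sum_jzu_{1j}$ is scalar, which proves $(2)$.

Let $\mathcal J$ be a non-zero closed ideal of $A$. Each $u_sAu_s$ is simple, so $u_s\in\mathcal J$ as soon as $u_s\mathcal Ju_s\neq0$. Applying this to a non-zero positive element of $\mathcal J$, we find $j$ with $u_{1j}\in\mathcal J$. For $k\neq j$, the element $u_{2k}u_{1j}u_{2k}\in\mathcal J$ is non-zero, so $u_{2k}\in\mathcal J$. In the same way $u_{1l}\in\mathcal J$ for all $l\neq k$. Since $N\geq3$, this reaches every $l$. So $1\in\mathcal J$, which proves $(3)$.

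\vspace{0.2cm}

\noindent It remains to transfer the finer properties. If $G$ is Kac, then $h$ is a trace, and $M\simeq M_N(\C)\ot pMp$ is a ${\rm II}_1$ factor. Fullness, primeness and absence of Cartan subalgebras are invariant under amplification. If $G$ is not Kac, then $pMp$ has type III, so $M\simeq pMp$. The invariants $Sd$, $T$ and $\tau$ are then given by Theorem \ref{ThmUeda} with $\Lambda=\Lambda(G)$. A non-trivial subgroup of $\R_+^*$ is either of the form $\lambda^\Z$ or dense. As type ${\rm III}_0$ is excluded, the $T$-invariant shows that the type is ${\rm III}_\lambda$ in the first case and ${\rm III}_1$ in the second. Whether or not $G$ is Kac, $M$ is full and not of type I, hence non-amenable.

Finally, $A$ is simple, so it is stably isomorphic to $pAp$. The state $h_p$ is a trace if and only if $G$ is Kac. Uniqueness of the trace, stable rank one, strict comparison and pure infiniteness are invariant under stable isomorphism of unital simple C*-algebras. Theorem \ref{ThmQuoted}(2), applied to $pAp$, completes the proof.
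\end{proof}

\section{Quantum reflection groups}

\noindent Write $A_{N,s}=C_r(H_N^{s+})$. By \cite[Theorem D]{FT24}, its K-groups are free abelian, with the following ranks (the omitted entries are not needed).
$$\begin{array}{c|c|c}
&{\rm rank}\,K_0&{\rm rank}\,K_1\\\hline
N\leq3,\ s<\infty&(s-1)N^2+N!&0\\
N\geq4,\ s<\infty&sN^2-2N+2&1\\
N\leq3,\ s=\infty&&N^2\\
N\geq4,\ s=\infty&&N^2+1
\end{array}$$
Moreover, for $N\geq4$ and $s<\infty$, the group $K_0(A_{N,s})$ is generated by the classes of the projections $\nu_i(e)u_{ij}$, where $e$ is a minimal projection of $C^*(\Z_s)$; see \cite[proof of Corollary 7.1]{FT24}. Each of these projections has Haar trace $\frac1{sN}$.

\begin{proof}[Proof of Corollary \ref{CORD}]
We recover $(N,s)$ from $A_{N,s}$. If $K_1$ has rank at least $2$, then $s=\infty$ and this rank determines $N$.

Suppose that $K_1=0$, so that $N\in\{2,3\}$ and $s<\infty$. By Theorem \ref{THMA}, the algebra is simple exactly when $N=3$ and $s\geq2$, and then the rank $9s-3$ of $K_0$ determines $s$. The other cases are $A_{3,1}=\C^6$ and the $A_{2,s}$, whose $K_0$ has rank $4s-2$. The only coincidence of ranks is between $A_{3,1}$ and $A_{2,2}$. But $A_{2,2}$ contains a Haar unitary by \eqref{EqHaar}, so it is infinite dimensional.

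Suppose that $K_1=\Z$, so that $N\geq4$ and $s<\infty$. By Theorem \ref{THMA}, the only non-simple algebra is $A_{4,1}$, and all the others have a unique tracial state. For those we argue as in \cite{FT24}. The range of the trace on $K_0$ is $\frac1{sN}\Z$, which determines $sN$. The rank $N(sN-2)+2$ of $K_0$ then determines $N$, and hence $s$.
\end{proof}

\begin{remark}
For $N\geq5$ and $2\leq s\leq\infty$, Theorem \ref{THMC} and \cite{Dy93} give
$$p\Linf(H_N^{s+})p\simeq p\Linf(\SN)p*{\rm L}(\mathbb F_{N^2(1-1/s)}).$$
The recently announced isomorphism of the free group factors \cite{OAI26}, which is not used elsewhere in this paper, would therefore make $\Linf(H_N^{s+})$ independent of $s\geq2$, in contrast with Corollary \ref{CORD}.
\end{remark}

\end{document}
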